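# The exact error in the central limit theorem for Gaussian polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bárány and Vu proved that the volume and the face numbers of the convex hull of $n$ standard normal points in $\mathbb R^d$ are asymptotically normal, with error at most $(\log n)^{-(d-1)/4+o(1)}$. We show that the error is asymptotic to a positive constant times $(\log n)^{-(d-1)/4}$, for every intrinsic volume and every face number. For the intrinsic volumes this also holds in total variation. The main step is an explicit positive lower bound for their skewness, valid in all dimensions.

## 1. The main result

Fix $d\ge2$ and let $\Psi$ be the standard normal distribution on $\mathbb R^d$. Write $\phi$ and $\Phi$ for the standard normal density and distribution function on the line. The *Gaussian polytope* $K_n$ is the convex hull of $n$ independent points with law $\Psi$. We denote by $f_s$ the number of $s$-dimensional faces and by $V_k$ the $k$-th intrinsic volume, so that $V_d$ is the volume.

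For a random variable $X$ put
$$\tilde X=\frac{X-\mathbf EX}{\sqrt{\operatorname{Var}X}},\qquad \operatorname{skew}X=\mathbf E\tilde X^3,\qquad \varepsilon(X)=\sup_t|\mathbf P(\tilde X\le t)-\Phi(t)|.$$
Bárány and Vu [4] proved that $\varepsilon(X)\le(\log n)^{-(d-1)/4+o(1)}$ when $X$ is the volume or a face number of $K_n$. A face number is an integer, so the jumps of its distribution function limit the rate. The volume has no such obstruction, and a cancellation in its third cumulant would make the convergence faster. We prove that this never happens.

**Theorem 1.1.** *Let $1\le k\le d$ and $X=V_k(K_n)$. There is a constant $\alpha_{d,k}>0$ such that*
$$\varepsilon(X)=(\alpha_{d,k}+o(1))(\log n)^{-(d-1)/4}.$$
*More precisely, uniformly in $t$,*
$$\mathbf P(\tilde X\le t)=\Phi(t)+\frac{\operatorname{skew}X}{6}(1-t^2)\phi(t)+O\big((\log n)^{-(d-1)/2}\big),\tag{1.1}$$
*and the following limit exists and satisfies*
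$$\frac{3(d-1)}8\le\lim_{n\to\infty}\sqrt{\mathbf Ef_0(K_n)}\;\operatorname{skew}X<\infty.\tag{1.2}$$
*The total variation distance between $\tilde X$ and the standard normal law is $(1+4e^{-3/2}+o(1))\,\varepsilon(X)$.*

**Theorem 1.2.** *Let $0\le s\le d-1$ and $X=f_s(K_n)$. Let $\ell$ be the greatest common divisor of the numbers $\binom{d+1-j}{d-s}-\binom j{d-s}$, $1\le j\le d/2$. Then*
$$\varepsilon(X)=\frac1{\sqrt{2\pi}}\left(\frac{\ell}{2\sqrt{\operatorname{Var}X}}+\frac{|\operatorname{skew}X|}6\right)+O\big((\log n)^{-(d-1)/2}\big).$$
*This equals $(\beta_{d,s}+o(1))(\log n)^{-(d-1)/4}$ for a constant $\beta_{d,s}>0$.*

Both proofs use a joint expansion. Put $p=\lfloor d/2\rfloor$ and $Z_n=(V_k,f_0,\dots,f_{p-1})(K_n)$. By the Dehn–Sommerville equations, every face number of $K_n$ is almost surely an affine function of $f_0,\dots,f_{p-1}$. Let $\kappa_j(\omega)$ be the $j$-th cumulant of $\langle\omega,Z_n\rangle$, and define polynomials $Q_l$ by the formal identity
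$$\exp\Big(\sum_{j\ge3}x^{j-2}\,i^j\kappa_j(\omega)/j!\Big)=\sum_{l\ge0}x^lQ_l(\omega).$$
The Edgeworth density $\varphi_{n,r}$ is the function on $\mathbb R^{1+p}$ with Fourier transform $e^{i\kappa_1(\omega)-\kappa_2(\omega)/2}\sum_{l<r}Q_l(\omega)$.

**Theorem 1.3.** *For every fixed $r\ge1$, uniformly over Borel sets $A\subset\mathbb R\times\mathbb Z^p$,*
$$\mathbf P(Z_n\in A)=\int_A\varphi_{n,r}+O\big((\log n)^{-r(d-1)/4}\big).$$
*The integral is taken with respect to Lebesgue measure times counting measure.*

**Remark 1.4.** Together, (1.1) and (1.2) give the explicit bound
$$\varepsilon(V_k(K_n))\ge\frac{d-1-o(1)}{16\sqrt{2\pi\,\mathbf Ef_0(K_n)}}.$$

**Notation.** Throughout, $m=d-1$, the index $k$ is fixed, and $n$ is large. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $d$ and on the order of the moment or expansion under discussion. The ball of radius $r$ about the origin is $B(r)$.

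## 2. History

The model goes back to Rényi and Sulanke [21]. Affentranger and Schneider [1] showed that
$$\mathbf Ef_0(K_n)\sim2^d\sqrt d\,\vartheta_d\,(\pi\log n)^{(d-1)/2},$$
where $\vartheta_d$ is the internal angle of a regular $(d-1)$-simplex at a vertex. Hueter [16] proved the central limit theorem for $f_0$, and Hug and Reitzner [17] bounded the variances from above. Bárány and Vu [4] then treated the volume and all face numbers.

Calka and Yukich [8] found the variance asymptotics and the scaling limit that we call the flat model. Bárány and Thäle [3] proved that the limiting variance of every intrinsic volume is positive. Grote and Thäle [14] bounded the cumulants and obtained moderate deviations, with a weaker rate of convergence than that of [4].

General criteria giving Berry–Esseen bounds without logarithmic losses are due to Lachièze-Rey, Schulte and Yukich [18] and to Trauthwein and Yukich [23]. The latter paper covers Laguerre tessellations and describes its rates there as presumably optimal. For uniform random polygons, Thäle [22] removed the logarithmic losses and obtained the optimal rate for the number of vertices. These results make the upper bound $O((\log n)^{-(d-1)/4})$ the expected one. We know of no earlier matching lower bound for the volume of $K_n$.

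For independent summands, the exact asymptotic error was found by Esseen [10]. Our proof of Theorem 1.3 follows the classical Fourier method, with a conditional Cramér condition in the spirit of Götze and Hipp [13]. The number $\ell$ appears in the work of Björner and Linusson [5].

Our main contribution is (1.2). Its starting point is the observation of Paouris and Valettas [19] that a convex function of a Gaussian vector has a lower tail controlled by its variance. Chen [9] showed that $\lambda^{-1}\log\mathbf Ee^{\lambda f}$ is convex for such a function $f$, so its third cumulant is nonnegative; see also [12]. We need a third cumulant of the same order as the variance. We obtain it by combining convexity with a scaling symmetry.

## 3. Two more models

**The Poisson model.** Define $R$ by $n(2\pi)^{-d/2}e^{-R^2/2}=R$, so that $R\sim\sqrt{2\log n}$. Let $S$ be the boundary of $B(R)$, with geodesic distance $\operatorname{dist}$. Its area is
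$$N\sim|S^{d-1}|\,(2\log n)^{m/2}.$$
A quantity is *negligible* if it is $O(R^{-A})$ for every $A$.

A point $x\ne0$ has *position* $v=Rx/|x|$ and *height* $h=R^2\log(|x|/R)$. In these coordinates $n\Psi$ has density
$$\exp\Big(\frac{hd}{R^2}-\frac{R^2}2\big(e^{2h/R^2}-1\big)\Big).\tag{3.1}$$
This is $\exp(-h+O((1+h^2)/R^2))$ for $|h|\le R$, and it is at most $e^{-h/2}$ for $h\ge0$.

Let $\eta$ be a Poisson process with intensity $n\Psi$, and let $\Pi=\operatorname{conv}(\eta\cup\{0\})$. Here $n$ need not be an integer. Faces of $\Pi$ containing the origin are not counted. Put
$$W(K)=\frac{NR^2}k\Big(\frac{V_k(K)}{V_k(B(R))}-1\Big),\qquad Z=(W,f_0,\dots,f_{p-1})(\Pi).$$
Our theorems are unaffected if $V_k$ is replaced by $W$, and we make this replacement in $Z_n$.

Let $q(D)=-R^2\log\cos(D/R)$ for $D<\pi R/2$, and $q(D)=\infty$ otherwise. This function is convex, $q(0)=0$, $q(D)\ge D^2/2$ and $q(1)\le1$. If the points of $\eta$ are $(v_i,h_i)$, then the support function of $\Pi$ in the direction of $u\in S$ is $Re^{a(u)/R^2}$, where
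$$a(u)=\max_i\{h_i-q(\operatorname{dist}(v_i,u))\}.\tag{3.2}$$
The vertex sets of the faces are the sets of maximizers in (3.2).

Let $F$ be a $k$-dimensional linear subspace containing $v\in S$. The projection of $\Pi$ onto $F$ has radial function $Re^{g_F(v)/R^2}$ in the direction of $v$, where
$$g_F(v)=\inf_u\{a(u)+q(\operatorname{dist}(u,v))\}.\tag{3.3}$$
The infimum is over $u\in F\cap S$ with $\operatorname{dist}(u,v)<\pi R/2$.

Let $\xi_V(v)$ be the average of $\frac{R^2}k(e^{kg_F(v)/R^2}-1)$ over all $F\ni v$. To define $\xi_s(v)$, count the pairs consisting of a vertex with position within distance $1$ of $v$ and an $s$-face containing it. Divide the count by $s+1$ and by the area of a unit ball of $S$. Kubota's formula, which expresses $V_k$ as a multiple of the mean volume of $k$-dimensional projections, gives
$$Z=\int_S\xi(v)\,dv,\qquad \xi=(\xi_V,\xi_0,\dots,\xi_{p-1}).$$

The next lemma is a form of the coupling in [4, Section 8].

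**Lemma 3.1.** *One can couple $K_n$ and $\Pi$ so that $\mathbf P(K_n\ne\Pi)$ is negligible. Every moment of $|Z_n|$, $|Z|$ and $|\xi(v)|$ is $O(R^C)$. Hence corresponding cumulants of $Z_n$ and $Z$ differ negligibly.*

**Proof.** Take independent points $x_1,x_2,\dots$ with law $\Psi$. Use the first $n$ for $K_n$ and the first $n'$ for $\eta$, where $n'$ is an independent Poisson variable with mean $n$.

Choose $O(N)$ balls of radius $1/2$ in $S$ so that every unit ball contains one of them. Except with probability $CNe^{-cR^3}$, each contains the position of one of the first $n/2$ points with height at least $-3\log R$. By (3.2), the hull of these points then contains the ball $B$ whose boundary has height $-3\log R-1$. Also $n\Psi(\mathbb R^d\setminus B)=O(NR^3)$.

On this event, $K_n=\Pi$ unless $|n'-n|>n^{2/3}$ or some $x_i$ with $|i-n|\le n^{2/3}$ lies outside $B$. Thus $\mathbf P(K_n\ne\Pi)=O(n^{-1/4})$.

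Except with probability smaller than every power of $n$, both polytopes contain $B$. In that case $f_s$ is at most the $d$-th power of the number of points outside $B$. In all cases it is at most $\max(n,n')^d$. Finally, $|W|$ and $|\xi_V|$ are bounded by $R^C(1+\max|x_i|)^d$. The moment bounds follow, and the last assertion follows by Cauchy–Schwarz. $\square$

**The flat model.** Take a Poisson process on $\mathbb R^m\times\mathbb R$ with intensity $e^{-h}\,dv\,dh$. Define $a$, the faces and $g_F$ by (3.2) and (3.3), now with Euclidean distance and $q(D)=D^2/2$. Here $F$ is an affine subspace of dimension $k-1$ through $v$, and the infimum is over $u\in F$. Let $\xi_V(v)=g(v)$ be the average of $g_F(v)$ over $F$, and define $\xi_s$ as before. The field $\xi$ is stationary.

## 4. The plan of the proof

- **Step 1** (Cumulants). Each cumulant of $Z$, divided by $N$, converges to a quantity defined in the flat model. Call the first three limits for $W$ $\gamma_1,\gamma_2,\gamma_3$. This is Section 5.

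- **Step 2** (Skewness). The field $g$ is a convex function of the heights. Multiplying all heights by $\tau<1$ lowers the normalized variance to first order in $1-\tau$, while the error in the resulting tangent-plane bound has mean of second order. Section 6 turns this into $\gamma_3\ge\frac{3m}8\gamma_2^2$.

- **Step 3** (Variance). In Section 7 the Cramér–Rao inequality bounds $\gamma_2$ from below in terms of the expected number of vertices.

- **Step 4** (Smoothing). Section 8 finds many places where $\Pi$ can be modified independently. The modifications change $W$ continuously and generate the lattice $\mathbb Z^p$.

- **Step 5** (Inversion). Steps 1 and 4 give Theorem 1.3 in Section 9. Section 10 deduces the other two theorems.

## 5. The cumulants

The first two statements of this section hold in both models. We assume $L\ge1$, and on the sphere also $L\le\log^2R$. The *window* at $v$ consists of the points with position within $15\sqrt L$ of $v$ and height in $[-\log L-1,\,30L]$.

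**Lemma 5.1.** *Suppose a configuration has the following properties.*

(a) *Every unit ball centred within $6\sqrt L$ of $v$ contains the position of a point of height at least $-\log L$.*

(b) *Every point satisfies $h_i\le L+\operatorname{dist}(v_i,v)^2/8$.*

*Then $|g_F(v)|\le L$, and only $u$ within $6\sqrt L$ of $v$ matter in (3.3). Deleting the points outside the window changes neither $g_F(v)$ nor $\xi(v)$.*

**Proof.** Let $\operatorname{dist}(u,v)\le6\sqrt L$. By (a), $a(u)\ge-\log L-1\ge-L$. By (b), a maximizer in (3.2) at distance $D$ from $v$ satisfies
$$\tfrac12(D-6\sqrt L)_+^2\le2L+D^2/8.$$
Thus $D\le15\sqrt L$, and the maximizer lies in the window. So $a(u)$ and its maximizers survive the deletion.

Now let $D=\operatorname{dist}(u,v)>6\sqrt L$. Apply (a) at distance $6\sqrt L$ from $v$ on a shortest path to $u$. The point obtained lies in the window, so both before and after the deletion
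$$a(u)\ge-L-q(D-5\sqrt L).$$
Since $q$ is superadditive, $a(u)+q(D)>11L$ whenever $q(D)<\infty$. On the other hand $a(v)\le L$ by (b). Hence $u$ does not affect (3.3).

A point with position within distance $1$ of $v$ contributes at most
$$2L-q(D-\sqrt L)\le-6L-q(D-5\sqrt L)$$
to (3.2), so it is not a maximizer for this $u$. Therefore the faces counted in $\xi(v)$ all come from the first case. $\square$

Let $\xi^L(v)$ be the value of $\xi(v)$ computed from the window alone, replaced by $0$ if its norm exceeds $L^{C_0}$. Here $C_0$ is a large constant.

**Claim 5.2.** $\mathbf P(\xi(v)\ne\xi^L(v))\le Ce^{-cL}$.

**Proof.** A ball of radius $1/2$ carries intensity at least $cL$ above height $-\log L$, and $O(L^{m/2})$ such balls suffice to check (a). The expected number of points violating (b) is $O(L^{m/2}e^{-L/2})$. The window has intensity $O(L^{m/2+1})$, so it contains at most $L^{d+1}$ points, except with probability $Ce^{-cL}$. Now apply Lemma 5.1. $\square$

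In the flat model it follows that $\xi(0)$ has all moments. Suppose $\{v_1,\dots,v_j\}$ has large diameter $D$. It splits into two groups at distance at least $D/j$. For $L=(D/40j)^2$ the windows of the two groups are disjoint, so joint cumulants of the $\xi^L(v_i)$ vanish. Claim 5.2 and Hölder's inequality give
$$|\kappa(\xi_{i_1}(v_1),\dots,\xi_{i_j}(v_j))|\le Ce^{-cD^2}.\tag{5.1}$$

On the sphere we take $L=\log^2R$ from now on, and put $Z^*=\int_S\xi^L$. By Claim 5.2 and Lemma 3.1,
$$\text{every moment of }|Z-Z^*|\text{ is negligible.}\tag{5.2}$$

**Lemma 5.3.** *For every $j\ge1$ and any coordinates $Z^{(i_1)},\dots,Z^{(i_j)}$ of $Z$,*
$$\frac1N\kappa(Z^{(i_1)},\dots,Z^{(i_j)})\longrightarrow\int\kappa\big(\xi_{i_1}(0),\xi_{i_2}(v_2),\dots,\xi_{i_j}(v_j)\big)\,dv_2\cdots dv_j,$$
*where the right side refers to the flat model.*

**Proof.** By (5.2) we may work with $Z^*$. By rotation invariance, the left side becomes the analogous integral for $\xi^L$ on $S$, with the first argument fixed at $o=(0,R)$. Its integrand vanishes unless all arguments are within $C\sqrt L$ of $o$.

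Give the point $x=t(w,R)$, $t>0$, the flat coordinates
$$\big(w,\tilde h\big),\qquad \tilde h=|w|^2/2+R^2(1-1/t).$$
Put $\delta=L^2/R^2$. For $|w|\le C\sqrt L$ and $|\tilde h|\le CL$, Taylor's formula shows that heights, distances and the values of $q$ agree with their flat counterparts up to $O(\delta)$. The area element is $(1+O(\delta))\,dw$, and the intensity is $(1+O(\delta))e^{-\tilde h}\,dw\,d\tilde h$.

The windows involved have total intensity $O(L^C)$. We can therefore couple the two processes so that, except with probability $O(L^C\delta)$, the following hold:

- the two models have the same points in these windows and in the unit balls defining $\xi_s$;
- the hypotheses of Lemma 5.1 hold, and no truncation occurs in $\xi^L$.

The map $x\mapsto(w,\tilde h-|w|^2/2)$ is projective. It takes halfspaces containing the origin in their interior to lower halfspaces. Hence the faces of the two models agree.

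A linear subspace $F$ corresponds to the affine subspace $\{w:(w,R)\in F\}$. By Lemma 5.1 the two values of $g_F$ differ by $O(\delta)$. The invariant probability measures on subspaces through the given position agree up to a factor $1+O(\delta)$, because the differential of the chart is within $O(\delta)$ of an isometry.

Since $|\xi^L|\le L^{C_0}$, the two integrals differ by $O(L^C\delta)=o(1)$. In the flat integral we may replace $\xi^L$ by $\xi$ and integrate over the whole space, by Claim 5.2 and (5.1). $\square$

Write
$$\gamma_j=\lim\kappa_j(W(\Pi))/N,\qquad \rho=\lim\mathbf Ef_0(\Pi)/N.$$
By (5.1), also $\kappa_j(\int_Qg)/|Q|\to\gamma_j$ as the cube $Q\subset\mathbb R^m$ grows.

## 6. The skewness

We use the following formula of Boué and Dupuis [7] and Borell [6], in the form proved in [15, Theorem 1.1]. Let $B$ be a Brownian motion in $\mathbb R^M$ with filtration $(\mathcal B_t)$. If $f(B_1)$ and $e^{-f(B_1)}$ are integrable, then
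$$-\log\mathbf Ee^{-f(B_1)}=\inf_u\mathbf E\Big[f\Big(B_1+\int_0^1u_t\,dt\Big)+\frac12\int_0^1|u_t|^2dt\Big].\tag{6.1}$$
The infimum is over progressively measurable $u$ with $\mathbf E\int_0^1|u_t|^2dt<\infty$.

A *Gumbel variable* has distribution function $\exp(-e^{-(t-t_0)})$ for some $t_0$. The case $\tau=1$ of the next lemma can be deduced from [9]. We need the freedom to vary $\tau$.

**Lemma 6.1.** *Let $w:\mathbb R^M\to\mathbb R$ be convex, Lipschitz and nondecreasing in each coordinate. Let $H$ have independent Gumbel coordinates, and put $e(\tau)=\mathbf Ew(\tau H)$. Then for all $\lambda,\tau>0$,*
$$\log\mathbf Ee^{-\lambda w(H)}\le-\lambda\big(e(\tau)+(1-\tau)e'(\tau)\big)+\frac{\lambda^2}{2\tau^2}\operatorname{Var}w(\tau H).\tag{6.2}$$

**Proof.** The increasing function $T(z)=-\log(-\log\Phi(z))$ takes a standard normal variable to a Gumbel variable. We first check that $T$ is convex. The function $\Phi(z)/\phi(z)=\int_0^\infty e^{zt-t^2/2}dt$ is log-convex. So $\phi/\Phi$ is log-concave, and so is its tail integral $-\log\Phi$, as required. Both $T$ and $T'$ have polynomial growth.

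We may thus write $H=H(B_1)$, where $H(z)_j=T(z_j)+t_j$. Put
$$f(z)=w(H(z)),\qquad \bar f(z)=w(\tau H(z))/\tau.$$
For almost every $z$, the function $w$ has a gradient $G(z)$ at $\tau H(z)$, and its coordinates are nonnegative. Convexity of $w$ and then of $T$ gives, for every $y$,
$$\begin{aligned}f(z+y)&\ge w(\tau H(z))+\langle G(z),H(z+y)-\tau H(z)\rangle\\&\ge w(\tau H(z))+(1-\tau)\langle G(z),H(z)\rangle+\langle\nabla\bar f(z),y\rangle.\end{aligned}$$
Take $z=B_1$ and $y=\int_0^1u_t\,dt$. The first two terms have total expectation $e(\tau)+(1-\tau)e'(\tau)$.

Let $b_t=\mathbf E[\nabla\bar f(B_1)\mid\mathcal B_t]$. By the Clark–Ocone formula, $\mathbf E\int_0^1|b_t|^2dt=\operatorname{Var}\bar f(B_1)$. Since $u$ is adapted,
$$\mathbf E\Big[\lambda\langle\nabla\bar f(B_1),y\rangle+\frac12\int_0^1|u_t|^2dt\Big]=\mathbf E\int_0^1\Big(\lambda\langle b_t,u_t\rangle+\frac12|u_t|^2\Big)dt\ge-\frac{\lambda^2}2\operatorname{Var}\bar f(B_1).$$
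Now apply (6.1) to $\lambda f$. Its hypotheses hold because $w$ is monotone and Lipschitz, and the negative part of a Gumbel variable has all exponential moments. $\square$

For the rest of this section we work in the flat model. Fix a cube $Q$ of side $b$. Let $g^\tau$ be the field $g$ computed after multiplying all heights by $\tau$, and put $I(\tau)=\int_Qg^\tau$.

**Claim 6.2.** *The field $g^\tau(v)/\tau$ has the same law as $g(v/\sqrt\tau)+\frac m2\log\tau$.*

**Proof.** By (3.2) and (3.3), $g^\tau(v)/\tau$ is the value at $v/\sqrt\tau$ of the field built from the points $(v_i/\sqrt\tau,h_i)$. These points have intensity $\tau^{m/2}e^{-h}$. This is the original intensity shifted upwards by $\frac m2\log\tau$. $\square$

Consequently,
$$e(\tau):=\mathbf EI(\tau)=b^m\tau\Big(\gamma_1+\frac m2\log\tau\Big)\tag{6.3}$$
and
$$\tau^{-2}\operatorname{Var}I(\tau)=\tau^{m/2}\int\operatorname{Cov}(g(0),g(x))\,|Q\cap(Q+\sqrt\tau x)|\,dx.$$
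By (5.1), for $1/2\le\tau\le1$ this gives
$$\tau^{-2}\operatorname{Var}I(\tau)\le\tau^{m/2}\operatorname{Var}I(1)+Cb^{m-1}(1-\tau).\tag{6.4}$$

**Claim 6.3.** *Inequality (6.2) holds with $I(1)$ and $I(\tau)$ in place of $w(H)$ and $w(\tau H)$.*

**Proof.** Tile $\mathbb R^m$ with cubes of side $\delta$, and retain those within distance $1/\delta$ of the origin. Move each point to the centre of its cube. Only the highest point of each cube then matters, and these finitely many heights are independent Gumbel variables.

For any configuration,
$$g_F(v)=\frac{|v|^2}2+\inf_{u\in F}\max_i\Big\{h_i-\frac{|v_i|^2}2+\langle v_i-v,u\rangle\Big\}.\tag{6.5}$$
The maximum is jointly convex in $u$ and the heights, so $g_F(v)$ is convex in the heights. It is finite when $v\in\operatorname{conv}\{v_i\}$. It is also nondecreasing and commutes with adding a constant to all heights, so it is Lipschitz. Thus Lemma 6.1 applies to the discretized integral $I_\delta$ for small $\delta$.

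Let $\delta\to0$, with $\tau$, $v$ and $F$ fixed. Almost surely there is an $L$ for which (a) and (b) hold for the rescaled heights, both before and after every sufficiently fine discretization. By Lemma 5.1, only a fixed finite set of points and a bounded set of $u$ then matter. Hence the discretized $g^\tau_F(v)$ converges to the original one.

For domination, the discretized $g_F^\tau$ is bounded above on $Q$ by
$$\max_i\{\tau h_i-\tfrac12(\operatorname{dist}(v_i,Q)-1)_+^2\},$$
which has an exponential upper tail. Next choose $2^m$ unit cubes, one far out in each orthant around $Q$. Their highest points contain $Q$ in the convex hull of their positions, also after the move. By (6.5), the field is at least $\tau$ times the least of these $2^m$ heights, minus a constant.

It follows that $I_\delta(\tau)\to I(\tau)$ in $L^2$, and that $I(1)$ has all negative exponential moments. The convex functions $\mathbf EI_\delta(\tau)$ converge to the differentiable function (6.3), so their derivatives converge too. Fatou's lemma handles the left side of (6.2). $\square$

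**Theorem 6.4.** $\displaystyle\gamma_3\ge\frac{3m}8\gamma_2^2$.

**Proof.** Write $I=I(1)$. By (6.3),
$$e(1)-e(\tau)-(1-\tau)e'(\tau)=\frac m2b^m(\tau-1-\log\tau).$$
So Claim 6.3 and (6.4) give
$$\log\mathbf Ee^{-\lambda(I-\mathbf EI)}\le\frac{m\lambda}2b^m(\tau-1-\log\tau)+\frac{\lambda^2}2\Big(\tau^{m/2}\operatorname{Var}I+Cb^{m-1}(1-\tau)\Big).$$
Put $\tau=1-\lambda\gamma_2/2$ and let $\lambda\downarrow0$, keeping $b$ fixed. The left side is $\frac{\lambda^2}2\operatorname{Var}I-\frac{\lambda^3}6\kappa_3(I)+O(\lambda^4)$. The terms of order $\lambda^2$ cancel, and those of order $\lambda^3$ give
$$-\frac{\kappa_3(I)}6\le\frac m{16}\gamma_2^2b^m-\frac m8\gamma_2\operatorname{Var}I+Cb^{m-1}.$$
Divide by $b^m$ and let $b\to\infty$. $\square$

## 7. The variance

The likelihood used below also underlies the work of Baldin and Reiß [2] on volume estimation.

**Lemma 7.1.** $\gamma_2\rho\ge1$.

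**Proof.** Write $\Pi_t$ and $R_t$ for the polytope and the radius at intensity $t\Psi$, and put $U(t)=\mathbf EV_k(\Pi_t)$. Given $\Pi_t$, the points other than its vertices form a Poisson process inside it. Therefore the law of $\Pi_{te^x}$ has density
$$\exp\big(xf_0-(e^x-1)\,t\Psi(\mathbb R^d\setminus\Pi_t)\big)$$
with respect to the law of $\Pi_t$.

Let $M=f_0-t\Psi(\mathbb R^d\setminus\Pi_t)$. The density has expectation $1$. Differentiating twice at $x=0$ gives $\mathbf EM=0$ and $\mathbf EM^2=\mathbf Ef_0$. Hence
$$tU'(t)=\operatorname{Cov}(V_k,M)\le\sqrt{\operatorname{Var}V_k\cdot\mathbf Ef_0}.$$
Put $A=kV_k(B(R_n))/R_n^2$. By Lemma 5.3, the right side is $A(\sqrt{\gamma_2\rho}+o(1))$, uniformly for $n\le t\le en$. The same lemma gives
$$U(t)=V_k(B(R_t))\big(1+k(\gamma_1+o(1))/R_t^2\big).$$
Since $R_{en}^2-R_n^2\to2$, we obtain $U(en)-U(n)=A(1+o(1))$. Integrating the inequality with respect to $dt/t$ proves the lemma. $\square$

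## 8. A geometric construction

We adapt the local modifications that Reitzner [20] and Bárány and Vu [4] used for variance bounds.

Given a *site* on $S$, rotate it to $(0,R)$ and write $x=(w,R+y/R)$. In the coordinates $(w,y)$, the density of $n\Psi$ is
$$\exp\big(-|w|^2/2-y-y^2/(2R^2)\big).$$
All the sets below are chosen in these coordinates, independently of $n$.

Let $b_1,\dots,b_d$ be the vertices of a regular simplex in $\{y=0\}$ centred at $w=0$. Let $U_0$ be a small ball about $(0,1)$.

For each $1\le j\le p$, choose $d+1$ points in the interior of $U_0$ on the hyperplane $y=1$. Require that their Radon partition has parts $A$ and $A'$ with $|A|=j$, and that they are otherwise in general position together with the $b_r$. Lowering or raising the points of $A$ slightly produces two simplicial polytopes. They differ by a bistellar flip: the faces containing $A'$ are replaced by the faces containing $A$. The flip changes $f_s$ by
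$$\binom{d+1-j}{d-s}-\binom j{d-s}.\tag{8.1}$$
It increases $f_{j-1}$ by one and leaves the lower face numbers unchanged. Thus the changes $\delta_1,\dots,\delta_p$ of $(f_0,\dots,f_{p-1})$ form a basis of $\mathbb Z^p$.

Choose balls $U_r$ about $b_r$, and neighbourhoods of the $2p$ perturbed configurations, small enough to preserve all these combinatorial types. For $z_r\in U_r$ and a finite nonempty set $Y\subset U_0$, put
$$\Delta=\operatorname{conv}\{z_1,\dots,z_d\},\qquad\Delta_Y=\operatorname{conv}(\Delta\cup Y),$$
$$\zeta=\big(W(\Delta_Y)-W(\Delta),\,f_0(\Delta_Y),\dots,f_{p-1}(\Delta_Y)\big).$$
Denote the first coordinate of $\zeta$ by $\zeta_V$. Random points of $U_0$ will have law $\Psi$ conditioned on $U_0$.

**Claim 8.1.** *We have $c\le\zeta_V\le C$. If $Y$ is a single random point, then $\zeta_V$ has a density bounded by $C$.*

**Proof.** Up to factors bounded above and below, $\zeta_V$ is $R^{d+1-k}$ times the mean difference between the volumes of the $k$-dimensional projections of $\Delta_Y$ and $\Delta$.

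The projections onto $F$ can differ only if $F$ contains a direction within angle $C/R$ of the vertical. Such subspaces have measure $O(R^{k-d})$. In that direction $\Delta_Y$ has width $O(1/R)$, and its diameter is bounded. This proves the upper bound.

Suppose $F$ contains a direction $u$ within angle $c/R$ of the vertical, with $c$ small. Such subspaces have measure at least $cR^{k-d}$. The set $\Delta_Y$ contains a cylinder with axis parallel to $u$, radius $c$ and height $c/R$, separated from $\Delta$ by a hyperplane orthogonal to $u$. Its projection has volume at least $c/R$. This proves the lower bound.

When $Y=\{z\}$, each projection volume is a convex function of $z$, and hence so is $\zeta_V$. On a vertical line through $U_0$, the function $\zeta_V$ vanishes where the line meets $\Delta$ and is at least $c$ in $U_0$. So its derivative in $y$ is at least $c$ there. This bounds the density. $\square$

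Write $\omega=(t,\theta)\in\mathbb R\times[-\pi,\pi]^p$. Let $\chi_1(\omega)$ and $\chi_{d+1}(\omega)$ be the modulus of $\mathbf Ee^{i\langle\omega,\zeta\rangle}$ when $Y$ consists of one or of $d+1$ independent random points, respectively.

**Claim 8.2.** *Uniformly in $z_1,\dots,z_d$, the function $\chi_1$ depends only on $t$ and satisfies*
$$\chi_1\le1-c\min(t^2,1),\qquad\int\chi_1^2\,dt\le C.$$
*Moreover, $\chi_{d+1}\le1-c|\theta|^2$ whenever $|t|\le c|\theta|$.*

**Proof.** For a single point, $\Delta_Y$ is a simplex, so only $\zeta_V$ is random. For either size of $Y$ we have $1-\chi^2=\mathbf E(1-\cos\langle\omega,\zeta-\zeta'\rangle)$, where $\zeta'$ is an independent copy of $\zeta$. The first bound follows because $\zeta_V$ is bounded and has bounded density. The second follows from Plancherel's theorem.

Since the $\delta_j$ form a lattice basis, some $\langle\theta,\delta_j\rangle$ is at distance at least $c|\theta|$ from $2\pi\mathbb Z$. With probability at least $c$, the face coordinates of $\zeta-\zeta'$ equal $\delta_j$. The first coordinate changes the phase by only $O(|t|)$. This gives the last bound. $\square$

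**Lemma 8.3.** *We have $\operatorname{Var}\langle\omega,Z\rangle\ge cN|\omega|^2$ for all $\omega$. There are also an event $\mathcal E$, whose complement has negligible probability, and a function $0\le\chi\le1$ with $\int\chi(t)\,dt\le C$, such that*
$$\big|\mathbf E\,e^{i\langle\omega,Z\rangle}\mathbf 1_{\mathcal E}\big|\le\chi(t)\exp\big(-NL^{-C}\min(|\omega|^2,1)\big)$$
*for $\omega\in\mathbb R\times[-\pi,\pi]^p$.*

**Proof.** Let $\Gamma=\{y\ge-C_1(1+|w|)\}$. Choose $C_1$ so large that $\Gamma$ contains all the $U_r$, and the closed upper halfspace of every facet hyperplane of every simplex $\Delta_{\{z\}}$, $z\in U_0$. Then $n\Psi(\Gamma)\le C$, while $n\Psi(U_r)\ge c$.

The set $\Gamma$ is a union of halfspaces at distance at least $R-C/R$ from the origin, with normals within distance $C$ of the site. So a point of $\Gamma$ whose position is at distance $D$ from the site has height at least $D^2/4-C$. We can therefore choose $cN$ sites so that the balls $U_r$ of each site miss the sets $\Gamma$ of all the others.

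Call a site *good* if:

- $\eta$ has exactly one point $z_r$ in each of $U_1,\dots,U_d$;
- $Y=\eta\cap U_0$ has $1$ or $d+1$ points;
- $\eta$ has no other point in $\Gamma$.

The *type* of a good site is $|Y|$. Each type occurs at a given site with probability at least $c$.

Consider a good site, and let $P$ be the hull of $\{0\}\cup(\eta\setminus Y)$. By the choice of $\Gamma$, the simplex $\Delta$ is a facet of $P$, and every segment from $U_0$ to $P$ meets $\Delta$. Hence $\Pi=P\cup\Delta_Y$ and $P\cap\Delta_Y=\Delta$. Intrinsic volumes are valuations, and the points are almost surely in general position. So adding $Y$ changes $Z$ by $\zeta$ plus a constant vector. This is true whatever the other sites contain in their balls $U_0$.

Let $\mathcal F$ record the points outside the balls $U_0$, the number of points in each $U_0$, and the points in $U_0$ at the sites that are not good. Given $\mathcal F$, the vector $Z$ is a constant plus a sum of independent vectors $\zeta$, one for each good site.

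The expected number of good sites of each type is at least $cN$. Also $\operatorname{Var}\langle\omega,\zeta\rangle\ge1-\chi_j(\omega)^2$ at a site of type $j$. Apply Claim 8.2, using type $d+1$ if $|t|\le c|\theta|$ and type $1$ otherwise. This proves the variance bound for small $\omega$, and hence for all $\omega$.

Next select $cNL^{-m/2}$ of the sites at mutual distances exceeding $2\sqrt L$. Except with negligible probability, no point has height above $L/5$. Goodness at the selected sites is then decided by independent events, each depending on positions within $\sqrt L$ of its site. By Chernoff's bound, the event $\mathcal E\in\mathcal F$ that there are at least $cNL^{-m/2}$ good sites of each type has negligible complement.

On $\mathcal E$, multiply the conditional characteristic functions. Reserve two sites of type $1$, and let $\chi(t)$ be the expectation over $\mathcal E$ of the product of their factors. It is integrable by Claim 8.2 and Cauchy–Schwarz. The other factors give the exponential bound. $\square$

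## 9. The expansion

We use the following bound of Féray, Méliot and Nikeghbali [11, Chapter 9]. Suppose $M$ random variables are bounded by $A$ in absolute value and have a dependency graph of maximal degree $D$. Then the $j$-th cumulant of their sum has absolute value at most
$$2^{j-1}j^{j-2}M(D+1)^{j-1}A^j.$$

**Proof of Theorem 1.3.** Divide $S$ into $O(N)$ cells of diameter at most $1$ and area at least $c$. Apply the bound to the integrals of $\langle\omega,\xi^L\rangle$ over the cells. It gives
$$|\kappa_j(\langle\omega,Z^*\rangle)|/j!\le N(L^C|\omega|)^j\qquad(j\ge1),$$
with $C$ independent of $j$. Thus the cumulant series represents the characteristic function of $Z^*$ for $|\omega|\le L^{-C}/2$.

For each fixed order, the cumulants of $Z^*$, $Z$ and $Z_n$ differ negligibly. They are $O(N)$ by Lemma 5.3. The covariance matrix has all eigenvalues of order $N$, by Lemma 8.3.

Let $\nu=\mathbf P(Z\in\cdot\,,\ \mathcal E)$, and put $\omega_0=N^{-1/2}L^{C_2}$ with $C_2$ large. For $|\omega|\le\omega_0$, truncate the cumulant series after order $r+1$ and expand the exponential. Using (5.2), we obtain
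$$\hat\nu(\omega)=\hat\varphi_{n,r}(\omega)+O(L^CN^{-r/2}).$$
By Lemma 8.3, the integral of $|\hat\nu|$ over the rest of $\mathbb R\times[-\pi,\pi]^p$ is negligible. So is the integral of $|\hat\varphi_{n,r}|$ over $|\omega|>\omega_0$.

By Fourier inversion, $\nu$ has a density on $\mathbb R\times\mathbb Z^p$ that differs from $\varphi_{n,r}$ by at most $CL^CN^{-r/2}N^{-(1+p)/2}$. Integrating over the ball of radius $L\sqrt N$ about $\mathbf EZ_n$ gives an error $O(L^CN^{-r/2})$.

Outside this ball, $|\varphi_{n,r}|$ has negligible mass. By Poisson summation, the total mass of $\varphi_{n,r}$ differs negligibly from $1$. Hence the mass of $\nu$ outside the ball is also $O(L^CN^{-r/2})$. With Lemma 3.1, this proves the theorem with error $O(L^CN^{-r/2})$.

Finally, apply this estimate with $r+1$ in place of $r$. The difference $\varphi_{n,r+1}-\varphi_{n,r}$ is a normal density times a polynomial in the standardized variable, with coefficients $O(N^{-r/2})$. Its $L^1$ norm is therefore $O(N^{-r/2})$, which removes the factor $L^C$. $\square$

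## 10. Proof of Theorems 1.1 and 1.2

Take $r=2$ in Theorem 1.3. When passing to a marginal, Poisson summation lets us replace sums over the other lattice coordinates by integrals, with negligible error. For a coordinate $X$, the resulting Edgeworth density in the standardized variable is
$$\varphi(x)=\phi(x)\Big(1+\frac{\operatorname{skew}X}6(x^3-3x)\Big).$$

**Proof of Theorem 1.1.** The law of $\tilde X$ is within $O(1/N)$ of $\varphi$ in total variation. Integration gives (1.1).

The function $(1-t^2)\phi(t)$ has largest absolute value $\phi(0)$, and its total variation is $2\phi(0)(1+4e^{-3/2})$. Hence
$$\varepsilon(X)=\frac{|\operatorname{skew}X|}{6\sqrt{2\pi}}+O(1/N).$$
The total variation distance to the normal law is $1+4e^{-3/2}$ times this quantity, up to $O(1/N)$.

By Lemmas 3.1 and 5.3, Theorem 6.4 and Lemma 7.1,
$$\sqrt{\mathbf Ef_0(K_n)}\,\operatorname{skew}X\longrightarrow\frac{\sqrt\rho\,\gamma_3}{\gamma_2^{3/2}}\ge\frac{3m}8\sqrt{\rho\gamma_2}\ge\frac{3m}8.$$
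This proves (1.2). It also proves the first assertion, with
$$\alpha_{d,k}=\frac{\gamma_3}{6\sqrt{2\pi}\,\gamma_2^{3/2}}\big(2^{m/2}|S^{d-1}|\big)^{-1/2}>0.\qquad\square$$

**Proof of Theorem 1.2.** The linear part of $f_s$, as a function of $(f_0,\dots,f_{p-1})$, takes the values (8.1) on the basis $\delta_1,\dots,\delta_p$. It is therefore $\ell$ times a primitive integer form. After a unimodular change of coordinates, $X/\ell$ is a lattice coordinate of $Z_n$ plus a constant.

Thus $\tilde X$ lies on a lattice of step $\varsigma=\ell/\sqrt{\operatorname{Var}X}$, which has order $N^{-1/2}$. Its point probabilities are $\varsigma\varphi(x)$, with total error $O(1/N)$. For a lattice point $x$ and $x\le t<x+\varsigma$, the midpoint rule gives
$$\mathbf P(\tilde X\le t)-\Phi(t)=\Big(x+\frac\varsigma2-t+\frac{\operatorname{skew}X}6(1-t^2)\Big)\phi(t)+O(1/N).$$
On each lattice interval, $x+\varsigma/2-t$ runs through $(-\varsigma/2,\varsigma/2]$. Both $\phi(t)$ and $|1-t^2|\phi(t)$ are largest at $0$. The supremum of the absolute value is therefore
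$$\phi(0)\big(\varsigma/2+|\operatorname{skew}X|/6\big)+O(1/N).$$
By Lemmas 3.1, 5.3 and 8.3, $\sqrt N\varsigma$ has a positive finite limit and $\sqrt N\operatorname{skew}X$ converges. This gives $\beta_{d,s}$. $\square$

## 11. Concluding remarks

*Other normalizations.* No other choice of mean and variance improves the order in Theorem 1.1. A normal distribution function within $O(N^{-1/2})$ of $\Phi$ has the form $\Phi(t)+(a+bt)\phi(t)+O(1/N)$. Such a correction cannot cancel the quadratic term in (1.1).

*The constants.* Lemma 5.3 expresses $\alpha_{d,k}$ and $\beta_{d,s}$ through convergent integrals in the flat model. We have not evaluated them in closed form, and we do not claim that the constant $3(d-1)/8$ in (1.2) is best possible. We have also not determined the sign of the skewness of the face numbers, which are not convex functions of the heights.
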